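\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title[Energy of solutions of the critical H\'enon equation]{Universal energy bounds for the critical H\'enon equation and the threshold \(\alpha=2(N-3)\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
This paper concerns the set of all positive solutions of \(-\Delta u=|x|^\alpha u^{(N+2+2\alpha)/(N-2)}\) in \(\R^N\), \(N\ge3\), \(\alpha>0\). Le (2026) constructed a nonradial solution for every \(\alpha>2\). We prove that for \(\alpha>2(N-3)\) all positive classical solutions obey a single energy bound and form, modulo dilations, a precompact subset of \(D^{1,2}(\R^N)\). Nothing is assumed about symmetry, decay, amplitude, or Morse index, although the exponent is Sobolev supercritical. In dimension three this covers every \(\alpha>0\), and it implies that a solution with a rotational symmetry of high order is axially symmetric. The threshold is optimal in every dimension \(N\ge4\): for each fixed \(\alpha\) slightly below \(2(N-3)\) there are infinitely many positive finite-energy solutions, with energies tending to infinity. The bound comes from a rank condition on the limiting stress tensor. The counterexamples concentrate along submanifolds on which they oscillate rapidly.
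\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the set of positive solutions of
\begin{equation}\label{eq:henon}
 -\Delta u=|x|^\alpha u^{p}\quad\hbox{in }\R^N,\qquad
 p=p_\alpha=\frac{N+2+2\alpha}{N-2},\qquad N\ge3.
\end{equation}
The weight goes back to H\'enon \cite{He}. At this exponent the dilations \(u\mapsto\lambda^{(N-2)/2}u(\lambda x)\) preserve both the equation and the energy
\[
 \mathcal E_\alpha(u)=\frac12\int_{\R^N}|\nabla u|^2-\frac1{p+1}\int_{\R^N}|x|^\alpha u^{p+1}.
\]
For \(-2<\alpha\le0\) the positive finite-energy solutions were classified by Chou and Chu \cite{CC} and by Caffarelli, Gidas, and Spruck \cite{CGS}. They all have the same energy.

For \(\alpha>0\) the picture is different. Gladiali, Grossi, and Neves \cite{GGN} found nonradial solutions bifurcating at the even values of \(\alpha\), and conjectured that their branches stay at those values. Jiang and Xiong \cite{JX} showed that this is false. Le \cite{Le} then obtained a nonradial solution for every \(\alpha>2\), by minimization on a cone of monotone functions.

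These theorems produce particular solutions. They leave open how large the whole solution set is at a given \(\alpha\), and whether its energies are bounded. The blow-up method of Gidas and Spruck \cite{GS} gives no answer, because \(p_\alpha>(N+2)/(N-2)\) and the limiting Lane--Emden equation has entire solutions. The available compactness results need an extra hypothesis: angular order or an amplitude bound in \cite{Le}, or a bound on the Morse index, as in Farina's work \cite{Fa}. Our main result needs none.

\begin{theorem}[Universal energy bound]\label{thm:bound}
Let \(N\ge3\) and \(\alpha>2(N-3)\). There is \(C=C(N,\alpha)\) such that every positive solution \(u\in C^2(\R^N)\) of \eqref{eq:henon} belongs to \(D^{1,2}(\R^N)\) and satisfies
\[
 C^{-1}\le\int_{\R^N}|\nabla u|^2=\int_{\R^N}|x|^\alpha u^{p+1}\le C.
\]
After a dilation, \(u(x)=|x|^{2-N}u(x/|x|^2)\), and \(u(x)\le C|x|^{2-N}\) for \(|x|\ge C\). The solutions normalized in this way form a precompact subset of \(D^{1,2}(\R^N)\) and of \(L^{p+1}(|x|^\alpha dx)\).
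\end{theorem}

In dimension three the theorem applies to every \(\alpha>0\). There it also restricts the ways in which radial symmetry can break.

\begin{corollary}[Symmetry in dimension three]\label{cor:three}
Let \(N=3\) and \(\alpha>0\). There is \(K_0(\alpha)\) such that a positive solution which is invariant under a rotation of finite order \(K\ge K_0\) is invariant under all rotations about the same axis. In particular, only finitely many conjugacy classes of subgroups of \(O(3)\) occur as symmetry groups of positive solutions.
\end{corollary}

The number \(2(N-3)\) cannot be lowered. To state this, put
\[
 a=\frac2{p-1},\qquad \nu=2a+2=\frac{2(N+\alpha)}{2+\alpha}.
\]
Thus \(\nu\) is the dimension, in general fractional, in which \(p\) is the Sobolev exponent. The conditions \(\alpha>2(N-3)\), \(p>5\), and \(\nu<3\) are equivalent.

\begin{theorem}[Unbounded energy at a fixed parameter]\label{thm:infinite}
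Let \(N\ge4\) and \(n\in\{3,\dots,N-1\}\). There is \(\eta>0\) with the following property. Fix \(\alpha\) with
\[
 \frac{2(N-n)}{n-2}-\eta<\alpha<\frac{2(N-n)}{n-2}.
\]
Then \(\nu>n\), and for every large integer \(K\) equation \eqref{eq:henon} has a positive Kelvin-invariant solution \(u_K\in C^2(\R^N)\cap D^{1,2}(\R^N)\) with
\[
 C^{-1}K^{\nu-n}\le\mathcal E_\alpha(u_K)\le CK^{\nu-n}.
\]
It is invariant under the rotation by \(2\pi/K\) in a plane, but not under all rotations in that plane.
\end{theorem}

The case \(n=3\) gives an interval ending at \(2(N-3)\). Solutions with different energies are not related by rotations or dilations, so at each of these parameters there are infinitely many geometrically distinct solutions.

Both theorems reflect the fact that energy can concentrate only in certain codimensions. If the energy of a sequence of solutions is large, the normalized stress tensors converge to a matrix measure \((A-\nu^{-1}I)\tau\), where \(A\ge0\) has trace one. Its divergence is controlled, and for \(\nu<3\) its rank is at least \(N-2\). This spreads \(\tau\) over a set of dimension at least \(N-2\). On the other hand, \(u^p\) is bounded in \(L^1\), which confines large values of \(u\) to a set of smaller dimension. An extremal choice of ball turns this conflict into a local estimate, Proposition~\ref{prop:local}, valid for \(p>5\) in every dimension. For \(\nu\) slightly above \(3\), concentration in codimension three is no longer excluded. We realize it by means of a periodic solution of the Lane--Emden equation.

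Several tools come from earlier work. The monotonicity formula and small-energy regularity are due to Pacard \cite{Pa}, and the use of defect measures follows Lin \cite{Lin}. For a constant weight, Wang and Wei \cite{WW} proved strong convergence of bounded-energy sequences when \(\nu\) is not an integer. The link between rank and dimension is due to Arroyo-Rabasa, De Philippis, Hirsch, and Rindler \cite{ADHR}; we prove the simple form that we need. For subcritical exponents in dimension three, energy estimates were obtained by a different method in \cite{SZ,PS}. The new step here is the bound on the energy itself, in Section~\ref{sec:local}.

Periodic solutions were obtained by bifurcation by Dancer \cite{Da} for equations with a mass term; see also Luo \cite{Luo}. Our weighted linear theory is modeled on Mazzeo--Pacard \cite{MP}, and the use of the order of symmetry as a large parameter on Wei--Yan \cite{WY}. Concentration along submanifolds is known as the exponent tends to a higher critical value \cite{DPV,GMP}. In Theorem~\ref{thm:infinite} the exponent does not move.

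We do not decide whether the energy is bounded at \(\alpha=2(N-3)\), or at the smaller parameters not covered by Theorem~\ref{thm:infinite}. Precompactness can fail at the threshold, as the explicit family of \cite{GGN} shows for \(N=4\) and \(\alpha=2\). The existence question at \(\alpha=2\) in odd dimension, raised in \cite{Le}, is not settled here.

Sections~\ref{sec:stress}--\ref{sec:local} prove the local estimate, and Section~\ref{sec:return} deduces Theorem~\ref{thm:bound} and Corollary~\ref{cor:three}. Section~\ref{sec:profile} constructs the periodic profile, which Section~\ref{sec:glue} uses to prove Theorem~\ref{thm:infinite}.

\section{The stress tensor and small energy}\label{sec:stress}

In Sections~\ref{sec:stress}--\ref{sec:local} we fix \(p>5\), so that \(2<\nu<3\le N\). Constants depend only on \(N\) and \(p\). We consider positive \(C^2\) solutions of
\begin{equation}\label{eq:local}
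 -\Delta u=h(x)u^p\quad\hbox{in }B_4,\qquad
 h\in C^1,\quad \tfrac12\le h\le2,\quad|\nabla h|\le\varepsilon_0,
\end{equation}
where \(\varepsilon_0\in(0,1]\) is fixed in Lemma~\ref{lem:eps}. The weight may vary along a sequence of solutions. If \(B_{4r}(x)\subset B_4\), then \(u_{x,r}(z)=r^au(x+rz)\) solves a problem of the same type.

Let \(\sigma\) be the measure \(hu^{p+1}dx\). For a ball \(B\) of radius \(r\), write \(\lambda B\) for the concentric ball of radius \(\lambda r\), and put
\[
 \Theta(B)=r^{\nu-N}\sigma(B),\qquad \Phi(B)=r^{a+2-N}\int_Bu^p.
\]
Both quantities are invariant under the rescaling. Testing the equation with the power \(2p/(p-1)\) of a cutoff and using H\"older's inequality gives
\begin{equation}\label{eq:flux}
 \Phi(B)\le C\qquad\hbox{whenever }2B\subset B_4.
\end{equation}
Since \(p>2\), it follows that \(u\) is bounded in \(L^2_{\rm loc}(B_4)\), independently of the solution. We also use the identities
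\begin{gather}
 |\nabla u|^2=hu^{p+1}+\tfrac12\Delta(u^2),\label{eq:nehari}\\
 \int T:\nabla\xi=-\frac1{p+1}\int u^{p+1}\,\xi\cdot\nabla h
 \qquad(\xi\in C^1_c(B_4;\R^N)),\label{eq:stress}
\end{gather}
where
\[
 T=\nabla u\otimes\nabla u-\Bigl(\frac12|\nabla u|^2-\frac{hu^{p+1}}{p+1}\Bigr)I.
\]
The second follows by testing with \(\xi\cdot\nabla u\). Note that \(\frac12-\frac1{p+1}=\frac1\nu\).

\begin{lemma}[Small energy]\label{lem:eps}
The number \(\varepsilon_0\) can be chosen so that \(\sigma(B_4)\le\varepsilon_0\) implies \(u\le1\) in \(B_1\). Consequently \(\sup_{B_{1/2}}u\to0\) as \(\sigma(B_4)\to0\).
\end{lemma}

\begin{proof}
Fix a radial nonincreasing \(\chi\in C_c^\infty(B_1)\), equal to one near zero, and let \(\omega=-\chi'/|z|\ge0\). For \(x\in B_2\) and \(0<r\le1\), write \(v=u_{x,r}\), \(\tilde h(z)=h(x+rz)\), and
\[
 E_u(x,r)=\int\chi\Bigl(\frac12|\nabla v|^2-\frac{\tilde hv^{p+1}}{p+1}\Bigr)+\frac a2\int\omega v^2.
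\]
Since \(r\partial_rv=z\cdot\nabla v+av\), an integration by parts gives
\[
 r\partial_rE_u=\int\omega(z\cdot\nabla v+av)^2-\frac1{p+1}\int\chi v^{p+1}\,z\cdot\nabla\tilde h.
\]
By \eqref{eq:nehari},
\begin{equation}\label{eq:E}
 E_u(x,r)=\frac1\nu\int\chi\tilde hv^{p+1}+O\Bigl(\int_{B_1}v^2\Bigr),
\end{equation}
and the last integral is bounded by \eqref{eq:flux}. Hence \(\nu^{-1}\int\chi\tilde hv^{p+1}\le E_u+C_1\) for a fixed \(C_1\). As \(|\nabla\tilde h|\le r\varepsilon_0\), we obtain \(\partial_rE_u\ge-C\varepsilon_0(E_u+C_1)\), and therefore
\[
 E_u(x,r)+C_1\le e^{C\varepsilon_0}\bigl(E_u(x,1)+C_1\bigr).
\]

Suppose that the first assertion fails for solutions \(u_j\) and numbers \(\varepsilon_{0,j}\to0\). By \eqref{eq:E}, \(E_{u_j}(x,1)\to0\) uniformly. Thus \(E_{u_j}(x,r)\le o(1)\), uniformly in \(x\) and \(r\). Let \(x_j\) maximize \((2-|x|)^au_j(x)\) on \(\overline B_2\). The maximum is at least one, so \(r_j=u_j(x_j)^{-1/a}\le2-|x_j|\). The functions \((u_j)_{x_j,r_j}\) equal one at the origin and are at most \(2^a\) on \(B_{1/2}\). A subsequence converges in \(C^1(\overline B_{1/4})\) to a function \(U\) with \(U(0)=1\) and \(E_U(0,r)\le0\) for small \(r\). But \(r^{-2a}E_U(0,r)\to\frac a2\int\omega>0\) as \(r\to0\), a contradiction.

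The second assertion follows from the first by interior estimates.
\end{proof}

\section{The dimension of limit measures}

The condition \(\nu<3\) enters through one observation. If \(A\ge0\) is a symmetric matrix of trace one, then \(1/\nu>1/3\) is an eigenvalue of \(A\) of multiplicity at most two. Hence
\begin{equation}\label{eq:rank}
 \operatorname{rank}(A-\nu^{-1}I)\ge N-2.
\end{equation}
The next lemma converts rank into dimension. Stronger statements are proved in \cite{ADHR}.

\begin{lemma}[Rank and dimension]\label{lem:dimension}
Let \(\tau\) be a positive Radon measure on an open subset of \(\R^N\). Let \(M\) be a bounded Borel field of symmetric matrices such that
\[
 \Bigl|\int M:\nabla\xi\,d\tau\Bigr|\le C\int|\xi|\,d\tau\qquad(\xi\in C_c^1).
\]
For \(\tau\)-almost every \(x\) with \(\operatorname{rank}M(x)\ge N-2\), and every \(0<\gamma<N-2\), we have \(\tau(B_r(x))=o(r^\gamma)\) as \(r\to0\).
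\end{lemma}

\begin{proof}
Let \(x\) be a Lebesgue point of \(M\) with respect to \(\tau\), with the stated rank. Since \(\gamma\) is arbitrary, it suffices to show that \(f(r)=r^{-\gamma}\tau(B_r(x))\) is bounded on some interval \((0,r_0]\). If it is not, there are \(r_j\to0\) with \(f(r_j)\ge\frac12\sup_{[r_j,r_0]}f\). The measures
\[
 \tau_j=\tau(x+r_j\,\cdot\,)/\tau(B_{r_j}(x))
\]
satisfy \(\tau_j(B_R)\le2R^\gamma\) for \(1\le R\le r_0/r_j\). A subsequence converges to a measure \(\tau_\infty\) with
\[
 \tau_\infty(\overline B_1)\ge1,\qquad\tau_\infty(B_R)\le2R^\gamma\quad(R\ge1).
\]
The Lebesgue property gives \(\int_{B_R}|M(x+r_jz)-M(x)|\,d\tau_j(z)\to0\). The right side of the hypothesis acquires a factor \(r_j\) under the rescaling. Hence \(M(x)\nabla\tau_\infty=0\) in distributions. So \(\tau_\infty\) is invariant under translations along the range of \(M(x)\), and \(\tau_\infty(B_R)\ge cR^{N-2}\) for large \(R\). This contradicts \(\gamma<N-2\).
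\end{proof}

We apply the lemma first to sequences whose energy is already known to be bounded.

\begin{lemma}[No defect]\label{lem:defect}
Let \(u_j\) solve \eqref{eq:local}, and suppose that the measures \(\sigma_j\) are locally bounded in \(B_4\). Then a subsequence converges strongly in \(H^1_{\rm loc}(B_4)\) and in \(L^{p+1}_{\rm loc}(B_4)\).
\end{lemma}

\begin{proof}
By \eqref{eq:nehari} the sequence is bounded in \(H^1_{\rm loc}\). Along a subsequence, \(h_j\to h\) uniformly, and \(u_j\to u\) weakly in \(H^1_{\rm loc}\cap L^{p+1}_{\rm loc}\) and strongly in \(L^p_{\rm loc}\). The limit is a weak solution, so it also satisfies \eqref{eq:nehari}. We may assume that
\[
 \nabla u_j\otimes\nabla u_j\,dx\rightharpoonup\nabla u\otimes\nabla u\,dx+A\tau,
\]
where \(\tau\) is a positive measure, \(A\ge0\), and \(\operatorname{tr}A=1\). Since \(u_j^2\to u^2\) in \(L^1_{\rm loc}\), identity \eqref{eq:nehari} gives \(\sigma_j\rightharpoonup hu^{p+1}dx+\tau\). It remains to show that \(\tau=0\).

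Put \(\varsigma=\tau+(|\nabla u|^2+hu^{p+1})dx\). Suppose that
\begin{equation}\label{eq:lowdensity}
 r^{\nu-N}\varsigma(B_r(x))\longrightarrow0\qquad(r\to0).
\end{equation}
By Lemma~\ref{lem:eps} the \(u_j\) are then uniformly bounded near \(x\). They converge in \(C^1\) there, and \(x\notin\operatorname{supp}\tau\). Condition \eqref{eq:lowdensity} holds Lebesgue almost everywhere, so \(\tau\) is singular with respect to Lebesgue measure.

The stress tensors converge to \(M\varsigma\), where \(M\) is bounded and \(M=A-\nu^{-1}I\) at \(\tau\)-almost every point. By \eqref{eq:stress}, Lemma~\ref{lem:dimension} applies to \(M\) and \(\varsigma\). In view of \eqref{eq:rank} and \(N-\nu<N-2\), condition \eqref{eq:lowdensity} holds \(\tau\)-almost everywhere. Thus \(\tau\)-almost every point lies outside \(\operatorname{supp}\tau\), and \(\tau=0\).
\end{proof}

\section{A universal local bound}\label{sec:local}

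We now remove the energy hypothesis from Lemma~\ref{lem:defect}.

\begin{proposition}\label{prop:local}
Let \(N\ge3\) and \(p>5\). For \(R<4\), every positive solution of \eqref{eq:local} satisfies
\[
 \int_{B_R}\bigl(|\nabla u|^2+u^{p+1}\bigr)\le C(N,p,R).
\]
The set of these solutions is precompact in \(H^1(B_R)\cap L^{p+1}(B_R)\).
\end{proposition}

After replacing \(u\) by \(u_{0,r}\) with \(r<1\) close to one, we may assume that \(u\) is continuous and positive on \(\overline B_4\). Fix a constant \(D=D(N)\ge5^{N+1}\), large enough for the covering at the end of this section. Call a ball \(B\) \emph{good} if
\[
 4B\subset B_4,\qquad\sigma(4B)\le D\sigma(B),\qquad\Theta(B)\ge1.
\]
On good balls the energy is controlled by the quantity \(\Phi\), which is bounded by \eqref{eq:flux}.

\begin{lemma}\label{lem:good}
Every good ball satisfies \(\Theta(B)^{1/3}\le C\,\Phi(2B)\).
\end{lemma}

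\begin{proof}
Let \(\Lambda(u)\) be the supremum of \(\Theta(B)^{1/3}/\Phi(2B)\) over good balls. It is finite, because \(u\) is bounded above and below and the condition \(\Theta(B)\ge1\) bounds the radius from below.

Suppose that \(\Lambda_j=\Lambda(u_j)\to\infty\). Choose a good ball on which the ratio is at least \(\Lambda_j/2\), and rescale it to \(B_1\). We keep the notation \(u_j\), and put \(\theta_j=\sigma_j(B_1)\). Then
\begin{equation}\label{eq:extremal}
 \theta_j\ge1,\qquad\sigma_j(B_4)\le D\theta_j,\qquad
 \Lambda_j\Phi_j(B_2)\le2\theta_j^{1/3}.
\end{equation}
Every good ball of the rescaled solution was good before rescaling, so
\begin{equation}\label{eq:allgood}
 \Lambda_j\Phi_j(2B)\ge\Theta_j(B)^{1/3}\qquad\hbox{for every good }B.
\end{equation}

If \(\theta_j\) were bounded along a subsequence, \eqref{eq:extremal} would give \(u_j\to0\) in \(L^p(B_2)\). Lemma~\ref{lem:defect} would then give \(\theta_j\to0\), which is false. Hence \(\theta_j\to\infty\).

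Pass to a subsequence for which \(\sigma_j/\theta_j\rightharpoonup\tau\) in \(B_4\). Then \(\tau(\overline B_1)\ge1\). The \(u_j\) are bounded in \(L^2_{\rm loc}\), so the last term of \eqref{eq:nehari} disappears after division by \(\theta_j\). We may therefore assume that
\[
 \theta_j^{-1}\nabla u_j\otimes\nabla u_j\,dx\rightharpoonup A\tau,\qquad
 \theta_j^{-1}T_j\,dx\rightharpoonup(A-\nu^{-1}I)\tau,
\]
with \(A\ge0\) and \(\operatorname{tr}A=1\). Put \(\gamma=N-2-a/4\). By \eqref{eq:stress}, \eqref{eq:rank}, and Lemma~\ref{lem:dimension}, for \(\tau\)-almost every \(x\) and all small \(r\),
\begin{equation}\label{eq:frostman}
 \tau(B_r(x))\le r^\gamma.
\end{equation}
For \(\tau\)-almost every \(x\) there are also arbitrarily small \(r\) with
\begin{equation}\label{eq:doubling}
 \tau(\overline B_{4r}(x))<D\,\tau(B_r(x)).
\end{equation}
Indeed, otherwise \(\tau(B_r(x))\le D^{-1}\tau(B_{5r}(x))\) for all small \(r\). This implies \(\tau(B_r(x))=O(r^{N+1})\), which can hold only on a \(\tau\)-null set.

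Fix \(0<\rho<1/4\). The Vitali--Besicovitch covering theorem gives finitely many balls \(B^i\), centered in \(\overline B_1\) and of radii \(r_i\le\rho\), that satisfy \eqref{eq:frostman} and \eqref{eq:doubling}, and whose closed doubles are disjoint with total \(\tau\)-measure at least \(1/2\). In particular
\[
 \sum_i\tau(B^i)\ge\frac1{2D}.
\]
For large \(j\) all these balls are good for \(u_j\), by \eqref{eq:doubling} and \(\theta_j\to\infty\). Their doubles are disjoint subsets of \(B_2\). Hence \eqref{eq:extremal} and \eqref{eq:allgood} give
\[
 2\theta_j^{1/3}\ge\Lambda_j\Phi_j(B_2)
 \ge\sum_ir_i^{N-2-a}\Lambda_j\Phi_j(2B^i)
 \ge\sum_ir_i^{N-2-a}\bigl(r_i^{\nu-N}\sigma_j(B^i)\bigr)^{1/3}.
\]
Divide by \(\theta_j^{1/3}\) and let \(j\to\infty\). Using \(\nu=2a+2\) and \eqref{eq:frostman}, we get
\[
 2\ge\sum_ir_i^{(2N-4-a)/3}\,\tau(B^i)^{-2/3}\,\tau(B^i)
 \ge\sum_ir_i^{-a/6}\tau(B^i)\ge\frac{\rho^{-a/6}}{2D}.
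\]
This is false for small \(\rho\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Lemma~\ref{lem:good} and \eqref{eq:flux} give \(\Theta(B)\le C\) for every good ball. Let \(d(x)=4-|x|\), and choose \(x\in B_4\) at which
\[
 F(x)=d(x)^N\sigma(B_{d(x)/10}(x))
\]
is at least half its supremum. Put \(B=B_{d(x)/10}(x)\). On \(4B\) we have \(d\ge\frac35d(x)\). So \(4B\) is covered by a number, depending only on \(N\), of balls \(B_{d(z)/10}(z)\) with \(z\in4B\). Each has measure at most \(2(5/3)^N\sigma(B)\). With \(D\) large enough, \(\sigma(4B)\le D\sigma(B)\).

Thus either \(B\) is good or \(\Theta(B)<1\). In both cases \(F(x)\le Cd(x)^{2N-\nu}\le C\). A covering of \(B_R\) bounds \(\sigma(B_R)\), and \eqref{eq:nehari} bounds the gradient. Precompactness follows from Lemma~\ref{lem:defect}.
\end{proof}

\section{Return to the critical H\'enon equation}\label{sec:return}

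Put \(m=(N-2)/2\), \(\C=\R\times\Sp^{N-1}\), and \(u(e^t\theta)=e^{-mt}w(t,\theta)\). Equation \eqref{eq:henon} becomes
\begin{equation}\label{eq:cylinder}
 Pw:=-w_{tt}-\Delta_{\Sp^{N-1}}w+m^2w=w^p.
\end{equation}
Dilations become translations in \(t\), and Kelvin invariance becomes evenness. For \(w\in H^1(\C)\cap L^{p+1}(\C)\),
\[
 \int_{\R^N}|\nabla u|^2=\int_\C(|\nabla w|^2+m^2w^2),\qquad
 \int_{\R^N}|x|^\alpha u^{p+1}=\int_\C w^{p+1}.
\]
For a solution these numbers are equal, and \(\mathcal E_\alpha(u)=\nu^{-1}\int_\C w^{p+1}\). The following lemma holds for every \(p>1\).

\begin{lemma}\label{lem:decay}
If \(w>0\) solves \eqref{eq:cylinder} and \(w^{p-1}\le m^2/2\) for \(t\ge t_0\), then \(w\le C(N,p)e^{-m(t-t_0)}\) there.
\end{lemma}

\begin{proof}
Take \(t_0=0\). The maximum principle for bounded functions, applied to \(P-m^2/2\), gives \(w\le Ce^{-mt/2}\). Choose \(m<m'<m+(p-1)m/2\). Then \(e^{-mt}-e^{-m't}\) is a positive supersolution of \(P-w^{p-1}\) beyond a value of \(t\) depending only on \(N\) and \(p\). A second comparison finishes the proof.
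\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For \(|x_0|=1\) and a small \(r=r(\alpha,N)\), the function \(u_{x_0,r}\) solves \eqref{eq:local}. By Proposition~\ref{prop:local} and translation invariance, the positive solutions of \eqref{eq:cylinder} form a precompact subset of \(H^1_{\rm loc}(\C)\cap L^{p+1}_{\rm loc}(\C)\).

\emph{Stationary limits vanish.} Since \(u\in C^2(\R^N)\), both \(w\) and \(\nabla w\) are \(O(e^{mt})\) as \(t\to-\infty\). The Hamiltonian
\[
 H(t)=\int_{\Sp^{N-1}}\Bigl(\frac12w_t^2-\frac12|\nabla_\theta w|^2-\frac{m^2}2w^2+\frac{w^{p+1}}{p+1}\Bigr)
\]
is constant, hence zero. Let \(v\) be a limit of translates of such solutions, and suppose that \(v\) is independent of \(t\) on a slab. By strong convergence, the integral of its Hamiltonian over the slab is zero. Testing the equation of \(v\) with \(v\) shows that this Hamiltonian equals \(-\nu^{-1}\int_{\Sp^{N-1}}v^{p+1}\). Therefore \(v=0\) on the slab. This use of \(H\) follows \cite{Le}, where bounded amplitude is assumed.

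\emph{Evenness.} For \(t<\lambda\) let \(D_\lambda=w(2\lambda-t,\theta)-w(t,\theta)\). Where \(D_\lambda<0\) we have \(PD_\lambda\ge pw^{p-1}D_\lambda\). Also \(D_\lambda\ge-w\), which tends to zero at \(-\infty\). A negative infimum of \(D_\lambda\) is therefore attained, at a point where \(pw^{p-1}\ge m^2\). Such points have \(t\) bounded below, so \(D_\lambda\ge0\) for very negative \(\lambda\). Let \(\lambda_*\) be the supremum of the values up to which this inequality holds.

If \(\lambda_*=\infty\), then \(w\) is nondecreasing in \(t\). Its translates converge to a stationary limit \(v\ge w>0\), which is impossible. So \(\lambda_*\) is finite. If \(D_{\lambda_*}\not\equiv0\), it is positive, with nonzero derivative on \(t=\lambda_*\) by Hopf's lemma. Yet negative minima of \(D_\lambda\), along a sequence \(\lambda\downarrow\lambda_*\), accumulate at a point where \(D_{\lambda_*}\) and its gradient vanish. Hence \(D_{\lambda_*}\equiv0\). After a translation, \(w\) is even and nonincreasing in \(t>0\).

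\emph{Uniform decay.} For normalized solutions, \(I(t)=\int_{\Sp^{N-1}}w(t,\cdot)\) is nonincreasing in \(t>0\), and \(I(1)\le C\). We claim that \(I(t)\to0\) uniformly over all of them. Otherwise there are \(w_j\) with \(I_j(2j)\ge\delta>0\). For some \(t_j\in[j,2j-1]\) we have \(I_j(t_j)-I_j(t_j+1)\le C/j\). A limit of \(w_j(t_j+\cdot,\cdot)\) is then nonzero and independent of \(t\) on \(0<t<1\), a contradiction.

By precompactness, the integral of \(w^{p+1}\) over \(|t-t_0|<1\) also tends to zero uniformly as \(t_0\to\infty\). Lemmas~\ref{lem:eps} and~\ref{lem:decay} now give \(w\le Ce^{-m|t|}\) for \(|t|\ge C\), with a uniform constant. Interior estimates give the same bound for \(\nabla w\).

Together with local precompactness, this proves the upper energy bound and precompactness in \(H^1(\C)\cap L^{p+1}(\C)\). Finally, \(w^{p-1}\ge m^2\) at a maximum point, so Lemma~\ref{lem:eps} bounds the energy from below.
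\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Let \(\rho(x)\) be the distance to the axis. We claim that, uniformly over solutions invariant under the rotation by \(2\pi/K\),
\begin{equation}\label{eq:hardy}
 \rho^2|x|^\alpha u^{p-1}=o(K^2)\qquad(K\to\infty).
\end{equation}
By dilation it suffices to consider a point \(x_0\) with \(|x_0|=1\) and \(\rho=\rho(x_0)>0\). For a small \(c=c(\alpha)\), Proposition~\ref{prop:local} gives \(\int_{B_{c\rho}(x_0)}u^{p+1}\le C\rho^{3-\nu}\). Put \(r=\rho/(4K)\). For large \(K\), the ball \(B_{c\rho}(x_0)\) contains at least \(c'K\) disjoint rotated copies of \(B_{4r}(x_0)\). Thus
\[
 r^{\nu-3}\int_{B_{4r}(x_0)}u^{p+1}\le CK^{2-\nu}\longrightarrow0.
\]
Lemma~\ref{lem:eps} gives \(r^au(x_0)\to0\), which is \eqref{eq:hardy}.

Let \(\bar u\) be the average of \(u\) over all rotations about the axis, and let \(\phi=u-\bar u\). The angular frequencies of \(\phi\) are at least \(K\). Since \(\bar u\) also satisfies \eqref{eq:hardy}, testing the equation with \(\phi\) gives
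\[
 K^2\int\frac{\phi^2}{\rho^2}\le\int|\nabla\phi|^2
 =\int|x|^\alpha(u^p-\bar u^p)\phi\le o(K^2)\int\frac{\phi^2}{\rho^2}.
\]
Hence \(\phi=0\) for large \(K\).

The infinite closed subgroups of \(O(3)\) form finitely many conjugacy classes. So do the finite subgroups that contain no rotation of order at least \(K_0\). This gives the last assertion.
\end{proof}

\section{A periodic profile below the threshold}\label{sec:profile}

We turn to Theorem~\ref{thm:infinite}. Let \(n\ge3\) and \(\mathcal Y=\R^n\times(\R/2\pi\mathbb Z)\), with coordinates \((y,s)\). Put \(\la y\ra=(1+|y|^2)^{1/2}\). Let \(X_\beta\) be the space of continuous functions on \(\mathcal Y\), even in \(s\), with finite norm \(\|\phi\|_\beta=\sup\la y\ra^\beta|\phi|\).

By comparison with functions of \(y\) alone, \(G=(-\Delta)^{-1}\) maps \(X_{\beta+2}\) into \(X_\beta\) for \(0<\beta<n-2\), and \(X_\beta\) into \(X_{n-2}\) for \(\beta>n\).

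\begin{proposition}\label{prop:profile}
There is \(\eta_n\in(0,1)\) such that, whenever \(b:=\nu-n\in(0,\eta_n)\), the equation \(-\Delta U=U^p\) on \(\mathcal Y\) has a positive solution \(U=U(|y|,s)\), even in \(s\), with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(|\nabla^iU|\le C\la y\ra^{2-n-i}\) for \(i\le2\).
\item \(\int_{\mathcal Y}U_s^2=bE\), where \(E=\int_{\mathcal Y}\bigl(\frac12|\nabla U|^2-\frac{U^{p+1}}{p+1}\bigr)=\nu^{-1}\int_{\mathcal Y}U^{p+1}\).
\item If \(\beta>0\) and \(\phi\in X_\beta\) solves \(-\Delta\phi=pU^{p-1}\phi\), then \(\phi\) is a linear combination of \(\partial_{y_1}U,\dots,\partial_{y_n}U\).
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Bifurcation.} Let \(p_0=(n+2)/(n-2)\), and let \(Q_\lambda(y)=\lambda^{(n-2)/2}Q_1(\lambda y)\) be the radial bubbles of \(\R^n\). On radial functions, \(-\Delta_y-p_0Q_\lambda^{p_0-1}\) has exactly one negative eigenvalue \(-\kappa\lambda^2\), and its decaying kernel is spanned by \(\partial_\lambda Q_\lambda\); see \cite{BE}. Choose \(\lambda_0\) with \(\kappa\lambda_0^2=1\). Write \(Q=Q_{\lambda_0}\), and let \(\psi(y)\) be the corresponding eigenfunction.

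Let \(X\) be the subspace of \(X_{n-2}\) of functions radial in \(y\). The map
\[
 \mathcal F(U,p)=U-G(U^p)
\]
is smooth near \((Q,p_0)\) in \(X\times\R\), because \(U\) stays comparable to \(\la y\ra^{2-n}\). Its derivative in \(U\) at \((Q,p_0)\) is \(I-\mathcal T\), with \(\mathcal T\phi=G(p_0Q^{p_0-1}\phi)\). For \(\beta\) slightly below \(n-2\), the operator \(\mathcal T\) is compact from \(X_{n-2}\) to \(X_\beta\) and bounded from \(X_\beta\) to \(X_{n-2}\). So \(\mathcal T^2\) is compact, and \(I-\mathcal T\) is Fredholm of index zero. Fourier expansion in \(s\) shows that its kernel is spanned by \(\partial_\lambda Q\) and \(\psi\cos s\). Its range consists of the \(g\) with \(\int Q^{p_0-1}g\phi=0\) for both kernel elements \(\phi\).

Restrict \(v\) to a closed complement of \(\partial_\lambda Q\) containing \(\psi\cos s\), and consider \(\mathcal F(Q_\lambda+v,p)\) as a function of \((v,p)\), with parameter \(\lambda\). It vanishes at \((0,p_0)\) for every \(\lambda\). Since
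\[
 \int_{\R^n}Q^{p_0}\log Q\;\partial_\lambda Q
 =\frac{n-2}{2\lambda_0(p_0+1)}\int_{\R^n}Q^{p_0+1}\ne0,
\]
its linearization at \(\lambda_0\) has kernel spanned by \((\psi\cos s,0)\) and range of codimension one. The transversality condition holds because the eigenvalue \(1-\kappa\lambda^2\) crosses zero with nonzero speed. The Crandall--Rabinowitz theorem \cite{CR} gives a smooth curve of solutions
\[
 U_\epsilon=Q_{\lambda(\epsilon)}+\epsilon\psi\cos s+O(\epsilon^2)\quad\hbox{in }X,\qquad p=p(\epsilon).
\]
The reduced scalar equation has the form \(\epsilon g(\lambda,\epsilon)=0\) with \(\partial_\lambda g\ne0\). Thus, for small \(\epsilon\ne0\), the kernel of the full derivative \(D\mathcal F(U_\epsilon,p(\epsilon))\) is spanned by the tangent to the curve.

Interior estimates on balls of radius \(\la y\ra/2\), in the universal cover, give (i). They also show that the expansion of \(U_\epsilon\) can be differentiated twice in \((y,s)\), with the weights in (i). In particular \(\partial_rU_\epsilon<0\) for \(r=|y|>0\) and small \(\epsilon\), since \(-\partial_rQ\) is comparable to \(r\la y\ra^{-n}\).

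\emph{The direction of bifurcation.} Testing the equation with \(U\) and with \(y\cdot\nabla_yU\) gives
\[
 \int|\nabla U|^2=\int U^{p+1}=\nu E,\qquad\int|\nabla_yU|^2=nE.
\]
This proves (ii). It follows that \(b(\epsilon)=c\epsilon^2+O(\epsilon^3)\) with \(c>0\). As \(b\) is smooth, \(b'(\epsilon)>0\) for small \(\epsilon>0\). Hence the curve covers an interval \(0<b<\eta_n\), and \(p'(\epsilon)\ne0\). The latter fact shows that \(D_U\mathcal F(U_\epsilon,p(\epsilon))\) is injective on \(X\).

\emph{The full kernel.} Let \(\phi\) be as in (iii). Since \((n-2)(p-1)>2\), iteration of \(\phi=G(pU^{p-1}\phi)\) gives \(\phi\in X_{n-2}\). Its average over the spheres \(|y|=r\) vanishes by the injectivity just proved.

Let \(f(r,s)\) be its coefficient along a spherical harmonic with eigenvalue \(\ell\ge n-1\). Then
\[
 -\Delta f+\ell r^{-2}f=pU^{p-1}f,
\]
while \(\zeta=-U_r>0\) solves the same equation with \(\ell=n-1\). For a cutoff \(\chi(r)\) with compact support in \((0,\infty)\), the two equations give
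\[
 \int\zeta^2\Bigl|\nabla\frac{\chi f}\zeta\Bigr|^2+(\ell-n+1)\int\frac{\chi^2f^2}{r^2}=\int|\nabla\chi|^2f^2.
\]
Since \(n\ge3\) and \(f=O(\la y\ra^{2-n})\), the right side tends to zero along standard cutoffs \(\chi\to1\). So \(f=0\) if \(\ell>n-1\), and \(f\) is a multiple of \(\zeta\) if \(\ell=n-1\). This proves (iii).
\end{proof}

\section{Solutions of unbounded energy}\label{sec:glue}

We have \(\nu=n\) exactly when \(\alpha=2(N-n)/(n-2)\), and \(\nu\) decreases with \(\alpha\). So for small \(\eta\) the parameters in Theorem~\ref{thm:infinite} satisfy \(0<b<\eta_n\). Fix such an \(\alpha\) and the profile \(U\). We place \(K\) periods of \(U\) along a circle factor of a submanifold of \(\C\).

\subsection{Coordinates}
Suppose first that \(n\le N-2\), and put \(k=N-n\ge2\). Write
\[
 \theta=(z,\theta',\theta'')\in\mathbb C\times\R^k\times\R^{n-2},\qquad
 z=\rho_1e^{i\vartheta},\quad|\theta'|=\rho_2.
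\]
The variables \((t,\rho_1,\rho_2,\theta'')\) range over a subset of \(\Sigma=\R\times\Sp^{n-1}\), and the metric of \(\C\) is
\[
 g_\Sigma+\rho_1^2d\vartheta^2+\rho_2^2g_{\Sp^{k-1}}.
\]
We work with functions invariant under \(t\mapsto-t\), under \(O(k)\times O(n-2)\), and under \(z\mapsto\bar z\) and \(z\mapsto e^{2\pi i/K}z\).

Fix \(0<\varphi_-<\varphi_+<\pi/2\) such that the function
\[
 J(\varphi)=(1-b)\tan\varphi-(k-1)\cot\varphi
\]
is negative at \(\varphi_-\) and positive at \(\varphi_+\). For \(\varphi\in[\varphi_-,\varphi_+]\), let \(Y\in\R^n\) be normal coordinates on \(\Sigma\) at the point \((0,\cos\varphi,\sin\varphi,0)\). Take the \(Y_1\)-axis in the direction of increasing \(\varphi\), and the other axes along \(t\) and \(\theta''\). Invariant functions are even in \(Y_2,\dots,Y_n\). Choose \(r_0\) so that these coordinates are valid, with \(\rho_1,\rho_2>0\), on \(|Y|\le3r_0\) for all such \(\varphi\). Put
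\[
 \delta=\frac{\cos\varphi}K,\qquad y=\frac Y\delta,\qquad s=K\vartheta,\qquad\widehat P=\delta^2P.
\]
For \(v=\delta^aw\), equation \eqref{eq:cylinder} reads \(\widehat Pv=v^p\). On invariant functions in the tube \(|Y|\le3r_0\),
\begin{equation}\label{eq:expansion}
 \widehat P=-\Delta_{y,s}+O(\delta|y|)\nabla^2+O(\delta)\nabla+\delta^2m^2.
\end{equation}
Gradients and volumes below refer to the metric of \(\C\) multiplied by \(\delta^{-2}\). In the tube, integrals are normalized so that the volume element is \((1+O(|Y|))\,dy\,ds\). All estimates are uniform in \(\varphi\).

If \(n=N-1\), we write instead \(\theta=(z,\theta'')\in\mathbb C\times\R^{n-1}\), omit the factor \(\R^k\), and take \(\varphi=0\). Invariant functions are then even in every \(Y_i\). In that case the function \(Z\), the multiplier \(c\), and the choice of \(\varphi\) below are simply omitted.

\subsection{The linear estimate}
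Since \(b<1\), we can fix \(\beta\) with \(a<\beta<n-2\). Then \(\beta(p-1)>2\) and \(2\beta+2>n\). Let \(\varrho=\la y\ra\) on \(|Y|\le2r_0\), continued by a constant outside. On \(\C\) write \(\|\phi\|_\beta=\sup\varrho^\beta|\phi|\). Let \(\chi(|Y|)\in[0,1]\) be a cutoff equal to one on \(|Y|\le r_0\) and supported in \(|Y|<2r_0\).

We have \(-\Delta\la y\ra^{-\beta}\ge c_0\la y\ra^{-\beta-2}\) with \(c_0>0\). By \eqref{eq:expansion}, for a small fixed \(r_1\) and large \(K\), the inequality \(\widehat P(\chi\la y\ra^{-\beta})\ge\frac12c_0\varrho^{-\beta-2}\) holds on \(|Y|\le r_1\). Elsewhere the left side is \(O(\delta^{\beta+2})\). The mass term then makes \(\chi\la y\ra^{-\beta}+C\delta^\beta\) a global barrier. The maximum principle and interior estimates give, for bounded invariant \(\phi\),
\begin{equation}\label{eq:barrier}
 \|\phi\|_\beta+\|\nabla\phi\|_{\beta+1}\le C\|\widehat P\phi\|_{\beta+2}.
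\end{equation}

Put \(V=\chi U\) and \(Z=\chi_0(|y|)\,\partial_{y_1}U\), where \(\chi_0\ge0\) is a fixed nonzero smooth function of compact support.

\begin{lemma}\label{lem:linear}
For large \(K\) and every bounded continuous invariant \(f\), there is a unique pair \((\phi,c)\), with \(\phi\) bounded and invariant and \(c\in\R\), such that
\[
 \widehat P\phi-pV^{p-1}\phi=f+cZ,\qquad\int Z\phi=0.
\]
Moreover \(\|\phi\|_\beta+|c|\le C\|f\|_{\beta+2}\).
\end{lemma}

\begin{proof}
If the estimate fails, there is a sequence \(K\to\infty\) with \(\|\phi\|_\beta+|c|=1\) and \(\|f\|_{\beta+2}\to0\). A subsequence converges locally to a pair with \(\phi\in X_\beta\) and
\[
 -\Delta\phi-pU^{p-1}\phi=cZ\quad\hbox{on }\mathcal Y.
\]
Testing with \(\partial_{y_1}U\) gives \(c=0\). By Proposition~\ref{prop:profile}(iii), evenness, and the orthogonality condition, \(\phi=0\).

Since \(\varrho^2V^{p-1}\) is uniformly small where \(\varrho\) is large, it follows that \(\|V^{p-1}\phi\|_{\beta+2}\to0\) along the sequence. Then \eqref{eq:barrier} gives \(\|\phi\|_\beta\to0\), a contradiction. Existence follows from the Fredholm alternative, because \(V\) and \(Z\) have compact support.
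\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By \eqref{eq:expansion} and Proposition~\ref{prop:profile}(i), the error \(\widehat PV-V^p\) is supported in \(|Y|\le2r_0\) and is \(O(\delta\la y\ra^{1-n})\). Thus
\[
 \|\widehat PV-V^p\|_{\beta+2}\le C\delta^{\min\{1,n-2-\beta\}}\longrightarrow0.
\]
Put \(\mathcal N(\phi)=(V+\phi)_+^p-V^p-pV^{p-1}\phi\). Since \(\beta(p-1)>2\), for \(\|\phi_1\|_\beta,\|\phi_2\|_\beta\le\epsilon\le1\) we have
\[
 \|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_{\beta+2}\le C\epsilon^{\min\{1,p-1\}}\|\phi_1-\phi_2\|_\beta.
\]
Lemma~\ref{lem:linear} and the contraction principle give an invariant \(v=V+\phi\) and a number \(c\) with
\begin{equation}\label{eq:projected}
 \widehat Pv=v_+^p+cZ,\qquad\|\phi\|_\beta+\|\nabla\phi\|_{\beta+1}\longrightarrow0.
\end{equation}
For fixed \(K\) the data depend continuously on \(\varphi\), and so does \(c\).

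To find the sign of \(c\), test \eqref{eq:projected} with the derivative of \(v\) along the vector field \(\xi=\chi\,\partial_{Y_1}\). With
\[
 e=\frac12|\nabla v|^2+\frac12\delta^2m^2v^2-\frac{v_+^{p+1}}{p+1},
\]
this gives
\begin{equation}\label{eq:balance}
 \frac c\delta\int Z\,\partial_{y_1}v
 =\int\bigl(\la\nabla_{\nabla v}\xi,\nabla v\ra-e\operatorname{div}\xi\bigr).
\end{equation}
The endomorphism \(\nabla\xi\) is bounded, and it is not changed by scaling the metric. At \(Y=0\) it vanishes on the directions of \(\Sigma\). It equals \(-\tan\varphi\) on the circle direction and \(\cot\varphi\) on the \(k-1\) directions of \(\Sp^{k-1}\).

The integrand on the right of \eqref{eq:balance} is bounded by \(C\la y\ra^{-2\beta-2}\), which is integrable on \(\mathcal Y\). By dominated convergence and Proposition~\ref{prop:profile}(ii), the integral equals
\[
 -\tan\varphi\int_{\mathcal Y}U_s^2-\bigl((k-1)\cot\varphi-\tan\varphi\bigr)E+o(1)=E\,J(\varphi)+o(1).
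\]
The integral on the left tends to \(\int\chi_0(\partial_{y_1}U)^2>0\). Hence \(c\) has opposite signs at \(\varphi_-\) and \(\varphi_+\) for large \(K\), and it vanishes at some \(\varphi\) between them.

For this \(\varphi\), the maximum principle gives \(v>0\), so \(w_K=\delta^{-a}v\) solves \eqref{eq:cylinder}. Outside the tube, \(w_K\le C\delta^{\beta-a}\to0\). Lemma~\ref{lem:decay} and evenness give \(w_K\le Ce^{-m|t|}\) for \(|t|\ge2r_0\).

The corresponding \(u_K\) is therefore Kelvin invariant, belongs to \(D^{1,2}(\R^N)\), and is bounded near the origin. The singularity at the origin is removable. Elliptic regularity gives \(u_K\in C^2(\R^N)\), and \(u_K(0)>0\) by superharmonicity. Since \(v\) converges locally to \(U\), which depends on \(s\), the solution is not invariant under all rotations of \(z\).

It remains to compute the energy. We now use the original volume of \(\C\). The region outside the tube contributes \(O(1)\) to \(\int_\C w_K^{p+1}\). Since \(a(p+1)=\nu\), the tube contributes a quantity comparable to \(\delta^{n-\nu}\int_{\mathcal Y}U^{p+1}\). Hence \(\mathcal E_\alpha(u_K)\) is comparable to \(K^{\nu-n}\).
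\end{proof}

\begin{thebibliography}{99}
\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, and F. Rindler, Dimensional estimates and rectifiability for measures satisfying linear PDE constraints, \emph{Geom. Funct. Anal.} 29 (2019).
\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991).
\bibitem{CGS} L. Caffarelli, B. Gidas, and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{CC} K. S. Chou and C. W. Chu, On the best constant for a weighted Sobolev--Hardy inequality, \emph{J. London Math. Soc.} 48 (1993).
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971).
\bibitem{Da} E. N. Dancer, New solutions of equations on \(\R^n\), \emph{Ann. Scuola Norm. Sup. Pisa} 30 (2001).
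\bibitem{DPV} J. D\'avila, A. Pistoia, and G. Vaira, Bubbling solutions for supercritical problems on manifolds, arXiv:1403.2513.
\bibitem{Fa} A. Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of \(\R^N\), \emph{J. Math. Pures Appl.} 87 (2007).
\bibitem{GMP} M. Ghimenti, A. M. Micheletti, and A. Pistoia, Blowing-up solutions concentrating along minimal submanifolds for some supercritical elliptic problems on Riemannian manifolds, arXiv:1401.5411.
\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 6 (1981).
\bibitem{GGN} F. Gladiali, M. Grossi, and S. L. N. Neves, Nonradial solutions for the H\'enon equation in \(\R^N\), \emph{Adv. Math.} 249 (2013).
\bibitem{He} M. H\'enon, Numerical experiments on the stability of spherical stellar systems, \emph{Astronom. Astrophys.} 24 (1973).
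\bibitem{JX} Jiang and Xiong, preprint (2026), as reported in \cite{Le}.
\bibitem{Le} P. Le, Nonradial entire solutions of the critical H\'enon equation for every \(\alpha>2\), arXiv:2611.02420.
\bibitem{Lin} F.-H. Lin, Gradient estimates and blow-up analysis for stationary harmonic maps, \emph{Ann. of Math.} 149 (1999).
\bibitem{Luo} Y. Luo, On Dancer-type solutions for the Lane--Emden equation via semivirial-vanishing geometry, arXiv:2606.01692.
\bibitem{MP} R. Mazzeo and F. Pacard, A construction of singular solutions for a semilinear elliptic equation using asymptotic analysis, \emph{J. Differential Geom.} 44 (1996).
\bibitem{Pa} F. Pacard, Partial regularity for weak solutions of a nonlinear elliptic equation, \emph{Manuscripta Math.} 79 (1993).
\bibitem{PS} Q. H. Phan and Ph. Souplet, Liouville-type theorems and bounds of solutions of Hardy--H\'enon equations, \emph{J. Differential Equations} 252 (2012).
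\bibitem{SZ} J. Serrin and H. Zou, Non-existence of positive solutions of Lane--Emden systems, \emph{Differential Integral Equations} 9 (1996).
\bibitem{WW} K. Wang and J. Wei, Analysis of blow-up locus and existence of weak solutions for nonlinear supercritical problems, \emph{Int. Math. Res. Not.} (2015).
\bibitem{WY} J. Wei and S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on \(\Sp^N\), \emph{J. Funct. Anal.} 258 (2010).
\end{thebibliography}
\end{document}
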